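\documentclass{amsart}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Example}[Theorem]{Example}

\def\eps{\varepsilon}
\def\dl{\delta}
\def\sm{\setminus}
\def\sbs{\subset}
\def\sps{\supset}
\def\supp{\operatorname{supp}}
\def\sgn{\operatorname{sgn}}

\begin{document}
\title{Strong limit values and Young's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract} A theorem of E. A. Poletsky says that the weak limit
values of a sequence of functions, taken with respect to weak-$*$
converging measures, are strong limit values if no $L^p$-norm is lost
in the limit. The known proofs of this theorem and of its analogs use a
subdivision into level sets, limits of measures on graphs, or
Clarkson's inequalities.
\par We derive the theorem from Young's inequality with a single
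continuous test function. The original proof uses a regularity
assumption which is missing from the statement. We show that it cannot
be dropped and find exactly how much of it is needed.
\end{abstract}
\maketitle

\section{Introduction}
\par Suppose that measures $\mu_j$ on a compact metric space $K$
converge weak-$*$ to $\mu$ and that the measures $\phi_j\mu_j$ converge
weak-$*$ to $\phi_*\mu$. For instance, $\mu_j$ can be harmonic measures
on the boundaries of subdomains exhausting a domain, and $\phi_j$ the
restrictions of one function to these boundaries. Two questions arise:
\begin{enumerate}
\item What does it mean for the values of $\phi_j$, rather than their
averages, to approach $\phi_*$, if the supports of $\mu_j$ and $\mu$
are disjoint?
\item Does this happen whenever the $L^p$-norms of $\phi_j$ converge to
the $L^p$-norm of $\phi_*$ for some $p>1$?
\end{enumerate}
\par When all $\mu_j$ are equal to $\mu$, the positive answer to the
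second question is the theorem of J. Radon and F. Riesz. The proof in
\cite[pp.~78--80]{RN} integrates the gap between the function $|s|^p$
and its tangent line at the value of the limit function. It does not
apply to varying measures, since $\phi_*$ need not be defined on the
support of $\mu_j$.
\par In \cite{P} E. A. Poletsky answered the first question by
introducing strong limit values. His main theorem about them,
\cite[Theorem 3.6]{P}, answers the second one. It is the basis of his
theory of boundary values on non-smooth domains, and K. R. Shrestha
applied it to weighted Hardy spaces in \cite{S}. The proof in \cite{P}
starts from a semicontinuity theorem for the measures $|\phi_j|^p\mu_j$
and passes to subsequences to separate positive and negative parts. Then
it applies a refined H\"older inequality on thin level sets of $\phi_*$,
sums over these sets, rescales, and treats the level zero separately.
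\par Shorter arguments can be taken from the literature on varying
measures. The usual one goes back to J. E. Hutchinson \cite{Hu} and is
presented by L. Ambrosio, N. Gigli and G. Savar\'e in
\cite[Section 5.4]{AGS} (see also \cite[Remark 2.6]{AST} and
\cite[Remark 3.2]{AH}). One lifts $\mu_j$ to the graph of $\phi_j$,
extracts a limit on $K\times\mathbb R$, identifies its barycenter by
uniform integrability, disintegrates it, and uses the case of equality
in Jensen's inequality. Another argument, used by S. Honda in \cite{Ho},
first establishes the lower semicontinuity of norms and then applies
Clarkson's inequalities, which are different for $p<2$ and $p\ge2$.
After either argument it remains to construct the open sets required by
the definition in \cite{P}.
\par The proof given here needs no compactness argument, disintegration,
semicontinuity theorem or uniform convexity, and it has no cases. We
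choose one continuous function $g$ for which Young's inequality for the
pair $(\phi_*,g)$ is almost an equality in the mean. The hypotheses say
precisely that the same is then true for the pairs $(\phi_j,g)$. The
required open set is written down in terms of $g$, and Chebyshev's
inequality finishes the proof. Apart from these two inequalities and the
strict convexity of $|s|^p$, we use only the density of $C(K)$ in
$L^q(\mu)$.
\par The ingredients are classical. The gap in Young's inequality is the
tangent gap of Riesz, parameterized by the slope, and the function
$\Phi_p$ of \cite{P} is, up to a factor, this gap for one fixed slope.
Duality with continuous functions is the standard way to prove lower
semicontinuity (see \cite[Section 9.4]{AGS}). For $p=2$ our Lemma
\ref{L:g} is the familiar expansion of $\int(\phi_j-g)^2\,d\mu_j$ from
the theory of varying Hilbert spaces of V. V. Zhikov \cite{Z} and of
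K. Kuwae and T. Shioya \cite{KS}. Our contribution is the observation
that for every $p>1$ this one computation already produces the open
sets, so the intermediate theory can be omitted.
\par One point about the statement needs care. The proof of
\cite[Theorem 3.6]{P} explicitly uses that the measures $\mu_j$ converge
\emph{regularly}, but this assumption is not listed in the theorem.
Without it the theorem is false (Example \ref{E:reg}). It holds
automatically in the applications to boundary values.
\par Section \ref{S:w} contains the notation and the choice of $g$. In
Section \ref{S:s} we prove Poletsky's theorem, together with a version
valid without any regularity. The complete proof consists of Lemma
\ref{L:g}, Lemma \ref{L:c} and Theorem \ref{T:main}, and takes nothing
from \cite{P} except the definitions.
\par Section \ref{S:r} is a complement. There we determine when the
conclusion of \cite[Theorem 3.6]{P} holds under its printed hypotheses
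alone, and so recover it in every case in which it is true.

\section{Weak limit values}\label{S:w}
\par Throughout the paper $M=\{\mu_j\}$, $j\ge1$, is a sequence of
finite non-negative Borel measures on a compact metric space $K$ with
weak-$*$ limit $\mu$. We write $K_j=\supp\mu_j$ and $K_0=\supp\mu$. The
numbers $p,q>1$ satisfy $1/p+1/q=1$.
\par Let $\phi=\{\phi_j\}$, where $\phi_j$ is a real $\mu_j$-integrable
Borel function on $K_j$. A real $\mu$-integrable function $\phi_*$ on
$K_0$ is the {\it weak limit values} of $\phi$ if
\[\lim_{j\to\infty}\int g\phi_j\,d\mu_j=\int g\phi_*\,d\mu\qquad
\text{for all }g\in C(K).\]
Any function with this property may serve as $\phi_*$ below. Sets
defined by inequalities for $\phi_j$ or $\phi_*$ are understood as
subsets of $K_j$ or $K_0$ respectively.
\par In \cite[Theorem 3.6]{P} it is assumed that the measures
$|\phi_j|^p\mu_j$ have a weak-$*$ limit $\nu$ and that
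$\nu(K)=\int|\phi_*|^p\,d\mu$. Testing this convergence on the constant
$1$ we get
\begin{equation}\label{e:n}
\limsup_{j\to\infty}\int|\phi_j|^p\,d\mu_j\le\int|\phi_*|^p\,d\mu<\infty,
\end{equation}
and (\ref{e:n}) is all that we will use.
\par For $s,t\in\mathbb R$ let
\[Y(s,t)=\frac{|s|^p}p+\frac{|t|^q}q-st.\]
By Young's inequality $Y\ge0$, and $Y(s,t)=0$ when $t=|s|^{p-1}\sgn s$.
\begin{Lemma}\label{L:g} Let $\phi$ have weak limit values $\phi_*$ and
satisfy (\ref{e:n}). Then for every $\eta>0$ there is $g\in C(K)$ such
that
\[\limsup_{j\to\infty}\int Y(\phi_j,g)\,d\mu_j\le
\int Y(\phi_*,g)\,d\mu<\eta.\]
\end{Lemma}
\begin{proof} The first inequality holds term by term for every
$g\in C(K)$. Indeed, (\ref{e:n}) applies to the first term of $Y$, the
convergence of $\mu_j$ to the second, and the convergence of
$\phi_j\mu_j$ to the third.
\par The integral
\[\int Y(\phi_*,g)\,d\mu=\frac1p\int|\phi_*|^p\,d\mu+
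\frac1q\int|g|^q\,d\mu-\int g\phi_*\,d\mu\]
is a continuous function of $g\in L^q(\mu)$ and vanishes at
$|\phi_*|^{p-1}\sgn\phi_*\in L^q(\mu)$. Since $C(K)$ is dense in
$L^q(\mu)$, it is less than $\eta$ at some $g\in C(K)$.
\end{proof}
\par We call a $\mu$-measurable set $A\sbs K_0$ {\it $M$-regular} if for
every $\dl>0$ it lies in an open set $O\sbs K$ with
$\mu_j(O)<\mu(A)+\dl$ for large $j$. The {\it regular} convergence of
\cite{P} means that all $\mu$-measurable subsets of $K_0$ are
$M$-regular.

\section{Strong limit values}\label{S:s}
\par The strict convexity of $|s|^p$ enters only through the following
lemma.
\begin{Lemma}\label{L:c} For $a<b$ and $\eps>0$ there is $c>0$ such
that, for every $t\in\mathbb R$, if the set $I_t=\{s:\,Y(s,t)<c\}$
meets $[a,b]$, then it lies in $[a-\eps,b+\eps]$.
\end{Lemma}
\begin{proof} Let $r\in\mathbb R$. Since $Y\ge0$ and $Y(s,t)-|s|^p/p$ is
affine in $s$,
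\[\frac{Y(r,t)+Y(r+\eps,t)}2\ge
\frac{Y(r,t)+Y(r+\eps,t)}2-Y(r+\eps/2,t)=\gamma(r),\]
where $\gamma(r)$ does not depend on $t$ and is positive by strict
convexity. Take $c=\min\{\gamma(a-\eps),\gamma(b)\}$. Then $I_t$ cannot
contain both $a-\eps$ and $a$, or both $b$ and $b+\eps$. As $Y$ is
convex in $s$, the set $I_t$ is an interval, and the lemma follows.
\end{proof}
\par Given $a<b$ and $\eps>0$ we put
\[B_j=\{\phi_j<a-\eps\}\cup\{\phi_j>b+\eps\}.\]
Following \cite{P}, a $\mu$-measurable function $\phi^*$ on $K_0$ is the
{\it strong limit values} of $\phi$ if for all $a<b$ and $\eps,\dl>0$
the set $G(a,b)=\{a\le\phi^*<b\}$ lies in an open set $O\sbs K$ such
that $\mu_j(O\cap B_j)<\dl$ for large $j$.
\par The second part of the next theorem is Poletsky's theorem. In the
first part nothing is asked of the measures beyond weak-$*$ convergence.
\begin{Theorem}\label{T:main} Let $p>1$ and let $\phi$ have weak limit
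values $\phi_*$ and satisfy (\ref{e:n}). Then:
\begin{enumerate}
\item for all $a<b$ and $\eps,\dl>0$ there is an open set $V\sbs K$ such
that
\[\mu(A\sm V)<\dl\quad\text{and}\quad\mu_j(V\cap B_j)<\dl
\quad\text{for large }j,\]
where $A=A(a,b)=\{a\le\phi_*\le b\}$;
\item if the measures $\mu_j$ converge regularly, then $\phi$ has strong
limit values equal to $\phi_*$.
\end{enumerate}
\end{Theorem}
\begin{proof} 1) Take $c$ from Lemma \ref{L:c} and $g$ from Lemma
\ref{L:g} with $\eta=c\dl$. The set
\[V=\bigcup_{a\le s\le b}\{x\in K:\,Y(s,g(x))<c\}\]
is open because $g$ is continuous. We have $Y(\phi_*,g)\ge c$ on
$A\sm V$ by the definition of $V$, and $Y(\phi_j,g)\ge c$ on $V\cap B_j$
by Lemma \ref{L:c}. Hence, for large $j$,
\[\mu(A\sm V)\le\frac1c\int Y(\phi_*,g)\,d\mu<\dl,\qquad
\mu_j(V\cap B_j)\le\frac1c\int Y(\phi_j,g)\,d\mu_j<\dl.\]
\par 2) Since $\mu(A\sm V)<\dl$, regularity gives an open set
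$W\sps A\sm V$ with $\mu_j(W)<\dl$ for large $j$. The open set
$O=V\cup W$ contains $A\sps G(a,b)$, and $\mu_j(O\cap B_j)<2\dl$ for
large $j$.
\end{proof}
\par The original proof begins with the inequality
$\nu\ge|\phi_*|^p\mu$ of \cite[Theorem 2.2]{P}. We did not need it, but
it also follows from $Y\ge0$.
\begin{Proposition} If $\phi$ has weak limit values $\phi_*$ and the
measures $|\phi_j|^p\mu_j$ have a weak-$*$ limit $\nu$, then
$\nu\ge|\phi_*|^p\mu$.
\end{Proposition}
\begin{proof} Let $g,h\in C(K)$ and $h\ge0$. Passing to the limit in
$\int hY(\phi_j,g)\,d\mu_j\ge0$ we get
\[\frac1p\int h\,d\nu\ge\int h\Big(g\phi_*-\frac{|g|^q}q\Big)\,d\mu.\]
This extends to every bounded measurable $g$, because such a function is
the $\mu$-a.e.\ limit of a bounded sequence in $C(K)$. Let
$g=|\phi_*|^{p-1}\sgn\phi_*$ on $\{|\phi_*|\le n\}$ and $g=0$ elsewhere.
As $n\to\infty$ we obtain $\int h\,d\nu\ge\int h|\phi_*|^p\,d\mu$.
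\end{proof}
\par Theorem \ref{T:main}(2) cannot be reversed for the same exponent
$p$. If all $\mu_j$ are the Lebesgue measure on $[0,1]$ and
$\phi_j=j^{1/p}\chi_{[0,1/j]}$, then both the weak and the strong limit
values are $0$, while $\nu$ is the unit mass at the origin.

\section{Regular convergence}\label{S:r}
\par First we show that the hypotheses printed in \cite[Theorem 3.6]{P}
are not sufficient by themselves.
\begin{Example}\label{E:reg} Let $E=\{1/n:\,n\ge1\}$ and
$K=E\cup\{0\}$. Denote by $\dl_x$ the unit mass at $x$ and put
\[\sigma=\sum_{n=1}^\infty2^{-n}\dl_{1/n},\qquad
\mu_j=\sigma+\dl_{1/j},\qquad\mu=\sigma+\dl_0.\]
Let $\phi_j$ be the characteristic function of $E\sm\{1/j\}$. The
measures
\[\phi_j\mu_j=|\phi_j|^p\mu_j=\sigma-2^{-j}\dl_{1/j}\]
converge to $\sigma=\chi_E\mu$. Thus $\phi_*=\chi_E$ and
$\nu=|\phi_*|^p\mu$. Every point of $K$ is an atom of $\mu$, so there is
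no other choice of $\phi_*$. However, any set $O$ containing $G(1,2)=E$
contains the point $1/j$, and hence $\mu_j(O\cap\{\phi_j<1/2\})>1$ for
all $j$. So $\phi_*$ is not the strong limit values of $\phi$.
\end{Example}
\par The exact condition involves only the level sets of $\phi_*$. In
the rest of the paper we use the standard facts that
$\liminf\mu_j(U)\ge\mu(U)$ for open sets $U$ and
$\limsup\mu_j(F)\le\mu(F)$ for closed sets $F$.
\begin{Theorem}\label{T:iff} Let $p>1$ and let $\phi$ have weak limit
values $\phi_*$ and satisfy (\ref{e:n}). Then $\phi$ has strong limit
values equal to $\phi_*$ if and only if all the sets $A(a,b)$, $a<b$,
are $M$-regular.
\end{Theorem}
\begin{proof} Fix $a<b$ and $\dl>0$ and let $A=A(a,b)$. All inequalities
for $\mu_j$ below are meant for large $j$.
\par Suppose that $A$ is $M$-regular. Take an open set $O\sps A$ with
$\mu_j(O)<\mu(A)+\dl$ and, for a given $\eps>0$, take $V$ from Theorem
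\ref{T:main}(1). The set $O\cap V$ is open and
$\mu(O\cap V)>\mu(A)-\dl$, so $\mu_j(O\cap V)>\mu(A)-\dl$. Therefore
$\mu_j(O\sm V)<2\dl$ and $\mu_j(O\cap B_j)<3\dl$, as required.
\par Conversely, suppose that $\phi_*$ is the strong limit values of
$\phi$. Choose $\eps>0$ so small and $N$ so large that the sets
$A'=A(-N,a-3\eps)$ and $A''=A(b+4\eps,N)$ satisfy
\[\mu(K\sm(A'\cup A''))<\mu(A)+\dl.\]
Let $V$ be the union of the two open sets which Theorem \ref{T:main}(1)
provides for $A'$ and $A''$, and let
$E_j=\{a-\eps\le\phi_j\le b+2\eps\}$. Then $\mu_j(V\cap E_j)<2\dl$ and
$\mu(K\sm V)<\mu(A)+3\dl$. Since $K\sm V$ is closed, the last bound also
holds for $\mu_j(K\sm V)$. Hence $\mu_j(E_j)<\mu(A)+5\dl$. The
definition of strong limit values, applied to $G(a,b+\eps)\sps A$, gives
an open set $O\sps A$ with $\mu_j(O\sm E_j)<\dl$. Thus
$\mu_j(O)<\mu(A)+6\dl$, and $A$ is $M$-regular.
\end{proof}
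\par In problems about boundary values $K_0$ lies on the boundary of a
domain and the sets $K_j$ lie inside. Then regularity is automatic by
\cite[Lemma 2.4]{P}, which we reprove for completeness.
\begin{Lemma} If no $K_j$, $j\ge1$, meets $K_0$, then the measures
$\mu_j$ converge regularly.
\end{Lemma}
\begin{proof} Let $A\sbs K_0$ be $\mu$-measurable and $\dl>0$. Take an
open set $U\sps A$ with $\mu(U)<\mu(A)+\dl$ and write it as an
increasing union of open sets $U_k$ whose closures lie in $U$. Since
$\limsup_j\mu_j(U_k)\le\mu(U)$, there are $j_1<j_2<\dots$ such that
$\mu_j(U_k)<\mu(A)+\dl$ for $j\ge j_k$. The set
\[O=\bigcup_{k=1}^\infty\Big(U_k\sm\bigcup_{1\le i<j_k}K_i\Big)\]
is open and contains $A$. If $j_k\le j<j_{k+1}$, then
$O\cap K_j\sbs U_k$, and so $\mu_j(O)<\mu(A)+\dl$.
\end{proof}

\end{document}
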